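\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exem}[theorem]{Example}

\def\s{\mathfrak{S}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\cL{\mathcal{L}}
\def\cU{\mathcal{U}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lk}{lk}

\title[Invariants and coinvariants of graph products]
{Invariants and Coinvariants of Free Products and Graph Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergeron, Reutenauer, Rosas and Zabrocki proved that the algebra of
noncommutative polynomials is the tensor product of its harmonics and its
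symmetric functions, and the latter form a free algebra by a theorem of Wolf.
We show that both statements survive, over any field, when the variables are
replaced by copies of an arbitrary algebra, and even when some of the copies
commute. They hold for any group permuting the factors of a graph product,
provided that each vertex can be moved to distance at least four. The number
four is best possible. In characteristic zero we also determine when a finitely
generated graded free product is a free module over the invariants of a finite
group of graded automorphisms. Finally, we prove Chevalley's theorem for finite
groups of automorphisms of a free group.
\end{abstract}

\maketitle

\section{Introduction}

The polynomials in $n$ commuting variables form the $n$th tensor power of
$k[t]$, and the polynomials in $n$ noncommuting variables form its $n$th free
power. The symmetric group $\s_n$ permutes the factors of both. Chevalley's
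theorem \cite{C} splits the first algebra as harmonics times invariants.
Bergeron, Reutenauer, Rosas and Zabrocki \cite{BRRZ} found the corresponding
splitting of the second,
\begin{equation}\label{eq:BRRZ}
\mathbb{Q}\langle X_n\rangle \simeq NCHar_n\otimes NCSym_n ,
\end{equation}
where the algebra of invariants $NCSym_n$ is free by a theorem of Wolf \cite{W}.

The commutative theorem depends on the choice of $k[t]$. It already fails for
the tensor powers of $k[s,t]$ (see \cite{F}). One may ask how much of
\eqref{eq:BRRZ} depends on the same choice, and how much commutation among the
factors it can tolerate.

The best known generalization changes the group and keeps the algebra. Lane
\cite{La} and Kharchenko \cite{Kh} proved that the invariants of any linear
group on a free algebra form a free algebra (see \cite[\S6.10]{Co}), and their
method also gives freeness as a module. Cibils and Marcos \cite{CM} extended the
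Lane--Kharchenko theorem to path algebras. The character of $NCHar_n$ was
computed in \cite{BRZ}, and $NCSym_n$ was factored further in \cite{BL}. In all
of this work the ambient algebra has no relations. When polynomial identities
are imposed, the analogous theorem almost always fails (see
\cite[Theorem 3.8]{D}). The closest positive result that we know for algebras
with arbitrary relations is due to Cuntz and Quillen \cite{CQ}. For a complex
algebra $A$, they identify the part of $A*A$ fixed by the exchange of the two
factors with a tensor algebra.

We show here that the choice of $k[t]$ plays no role. For every algebra $A$ over
every field, and every $n\ge2$, there are subspaces $Z$ and $H$ such that
\[
(A^{*n})^{\s_n}= T(Z) \qquad\hbox{and}\qquad
A^{*n}\simeq H\otimes (A^{*n})^{\s_n},
\]
where $T(Z)$ is the tensor algebra. The algebra $A$ may have zero divisors, and
it need not be graded.

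This is a special case of our main result, Theorem \ref{th:main}, in which the
factors sit at the vertices of a graph and adjacent factors commute. Let a group
$G$ permute the factors of such a graph product $R$. Suppose that every clique
can be moved by $G$ off the closed neighbourhood of any given vertex. Then
\[
R^G= T(Z) \qquad\hbox{and}\qquad R\simeq H\otimes R^G .
\]
The hypothesis holds as soon as each vertex can be moved to distance at least
four.

Section \ref{sec:words} contains the combinatorics that we need. The central
argument is in section \ref{sec:movable}. For a free algebra one starts from the
fact that all left ideals are free. This is false in our setting, and we use the
symmetry itself to prove that the one ideal that matters is free. The main
theorem follows in section \ref{sec:main}.

In section \ref{sec:sharp} we show that four cannot be replaced by three. For an
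involution of a set of partially commuting variables, our hypothesis is both
necessary and sufficient. It is not necessary for all groups, and we do not
obtain a classification for arbitrary graphs.

For free products we do obtain a classification, in section \ref{sec:stable}.
Take a finitely generated connected graded algebra in characteristic zero that
is a nontrivial free product, and any finite group of graded automorphisms. We
show that the group permutes the factors of a suitable decomposition, and we
give a necessary and sufficient condition on the stable factors for freeness
over the invariants.

In section \ref{sec:freegroup} we let $G$ be any finite group of automorphisms
of a free group $F$ of finite rank. We prove over every field that
\[
k[F]^G\simeq k[F^G]*T(Z)
\]
and that $k[F]$ is a free module over this algebra.

\section{Combinatorics of partially commutative words}\label{sec:words}

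Algebras are associative and unital over a field $k$, and $*$ denotes their free
product. Let $\Gamma$ be a finite simple graph, and let $N(x)$ be the set of
neighbours of the vertex $x$. A {\sl clique} is a nonempty set $\tau$ of
pairwise adjacent vertices, and $\lk(\tau)=\bigcap_{x\in\tau}N(x)$. Vertices in
different components are at infinite distance.

Attach an algebra $A_x\ne k$ to each vertex. The {\sl graph product} $R$ is the
quotient of the free product of the $A_x$ by the relations saying that $A_x$ and
$A_y$ commute when $x$ and $y$ are adjacent. We equip each vertex with a
subspace $Y_x\subseteq A_x$ and assign it one of two types:
\begin{itemize}
\item at a {\sl general} vertex, $A_x$ is arbitrary and $A_x=k\oplus Y_x$;
\item at a {\sl linear} vertex, $A_x=T(Y_x)$.
\end{itemize}
Any vertex may be treated as general. Linear vertices will need a weaker
hypothesis.

\begin{defn}
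A group $G$ {\sl permutes the factors} of $R$ if it acts on $\Gamma$ preserving
types, and acts on $R$ by algebra automorphisms with $gY_x=Y_{gx}$.
\end{defn}

Suppose only that $gA_x=A_{gx}$. At general vertices, suitable complements $Y_x$
exist if the stabilizer of $x$ acts trivially on $A_x$, or if the factors are
connected graded and $G$ preserves degrees, or if $G$ is finite of order
invertible in $k$.

Choose a basis of each $Y_x$ and call its elements the {\sl letters at $x$}. A
{\sl monomial} is a word in the letters, taken up to exchanges of consecutive
letters at adjacent vertices. It is {\sl reduced} if none of its representing
words has two consecutive letters at the same general vertex. Let $\ini(w)$ be
the set of vertices $x$ such that some word representing $w$ begins with a
letter at $x$. A {\sl $\tau$-block} is a product of one letter at each vertex of
the clique $\tau$.

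\begin{exem}
Let $\Gamma$ be the path $x-y-z$, with one letter at each vertex and all
vertices general. Then $xzyx$ is reduced and $\ini(xzyx)=\{x,y\}$. The monomial
$yxzy=yyxz$ is not reduced.
\end{exem}

\begin{lemma}\label{lem:heap}
\begin{enumerate}
\item If $w\neq1$, then $\ini(w)$ is a clique. For each clique
$\tau\subseteq\ini(w)$ there is a unique factorization $w=uw'$ with $u$ a
$\tau$-block.
\item If $u$ is a $\tau$-block, then
$\ini(uw')=\tau\cup(\ini(w')\cap\lk(\tau))$. Moreover, $uw'$ is reduced if and
only if $w'$ is reduced and $\ini(w')$ contains no general vertex of $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the heap of a monomial \cite{CF,V}. This is the partial order on the
occurrences of letters generated by placing each occurrence below every later
one whose vertex is not adjacent to its own. The representing words are its
linear extensions. Thus $\ini(w)$ records the minimal elements, and (1) follows.
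A monomial is reduced exactly when no occurrence covers another at the same
general vertex.

An occurrence in $w'$ is minimal in $uw'$ exactly when it is minimal in $w'$ and
its vertex lies in $\lk(\tau)$. The covering relations inside $w'$ are unchanged
in $uw'$. Let $u_x$ be the letter of $u$ at $x$, and let $c$ be an occurrence at
$x$ in $w'$. If $c$ is minimal in $w'$, it covers $u_x$. Otherwise $c$ covers
some $z$ in $w'$, whose vertex is not adjacent to $x$, and then $u_x<z<c$. This
proves (2).
\end{proof}

The following normal form is standard, and we include the usual argument.

\begin{prop}\label{prop:basis}
The reduced monomials form a basis of $R$.
\end{prop}

\begin{proof}
They span $R$, because $Y_xY_x\subseteq k\oplus Y_x$ at a general vertex. Let
$\mathcal F$ be the vector space with the reduced monomials as a basis. For a
clique $\tau$, let $\mathcal F_\tau$ be spanned by those with
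$\ini(w)\cap\tau=\emptyset$. Removing initial letters at $\tau$ for as long as
possible gives, by Lemma \ref{lem:heap},
\[
\mathcal F\simeq\Big(\bigotimes_{x\in\tau}A_x\Big)\otimes\mathcal F_\tau .
\]
The case $\tau=\{x\}$ makes $\mathcal F$ a left $A_x$-module. The case
$\tau=\{x,y\}$ shows that the actions at adjacent vertices commute. So $R$ acts
on $\mathcal F$, and a reduced monomial $w$ sends $1$ to $w$. This gives linear
independence.
\end{proof}

The span $R_d$ of the reduced monomials of length $d$ is stable under any group
that permutes the factors. Let $\gr R$ be the same $G$-module $\bigoplus R_d$
with a new product. The product of two reduced monomials is their concatenation
if that is reduced, and zero otherwise. On $R_i\otimes R_j$, the products of $R$
and $\gr R$ differ by terms of length less than $i+j$.

\section{Coinvariants and movable ideals}\label{sec:movable}

\begin{defn}
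Let $G$ act on an algebra $R$. A {\sl Chevalley decomposition} of $R$ is a pair
of subspaces $Z\subseteq R^G$ and $H\subseteq R$ such that the multiplication
maps
\[
T(Z)\longrightarrow R^G\qquad\hbox{and}\qquad H\otimes R^G\longrightarrow R
\]
are bijective.
\end{defn}

We recall two consequences of the graded Nakayama lemma (see
\cite[Chapter 1]{PP}). Let $B=k\oplus B_+$ be a connected graded algebra. A
nonnegatively graded right module $M$ is free if and only if $\Tor_1^B(M,k)=0$,
and then $M\simeq H\otimes B$ for every graded complement $H$ of $MB_+$. The
same holds on the left. The algebra $B$ is free if and only if
$\Tor_2^B(k,k)=0$, and then every graded complement of $B_+^2$ in $B_+$
generates it freely.

In this section $R$ is connected graded and $G$ is any group of graded
automorphisms. As in \cite{BRRZ}, the coinvariants are the quotient by a left
ideal:
\[
I=R\,R^G_+,\qquad C=R/I .
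\]
Call a right ideal $\fa$ {\sl movable} if $\bigcap_{g\in G}g\fa=0$. The families
of ideals in the next theorem are modelled on Koszul filtrations \cite{CTV,P}.

\begin{theorem}\label{th:movable}
Let $\cL$ be a finite family of graded right ideals contained in $R_+$. Assume
that $\cL$ contains $0$ and $R_+$ and is closed under sums, intersections and
the action of $G$. Assume also that whenever $\fc$ covers $\fb$ in $\cL$, the
graded module $\fc/\fb$ is a direct sum of modules $R/\fa$, with $\fa\in\cL$
movable and with the generators placed in positive degrees.

Then $R$ has a Chevalley decomposition in which $Z$ is graded and $H$ is any
prescribed graded complement of $I$.
\end{theorem}

\begin{proof}
We prove by induction on $d$ that
\begin{equation}\label{eq:claim}
\Tor_1^R(R/\fa,C)_d=0\qquad\hbox{for all movable }\fa\in\cL .
\end{equation}
This is trivial for $d<0$. Assume it in all degrees less than $d$. Since the
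generators of $\fc/\fb$ have positive degree, we get
\begin{equation}\label{eq:strata}
\Tor_1^R(\fc/\fb,C)_d=0
\end{equation}
whenever $\fc$ covers $\fb$. By the long exact sequence, \eqref{eq:strata} then
holds for all $\fb\subseteq\fc$ in $\cL$.

Put $M=(R_+\otimes_RC)_d$. Taking $\fc=R_+$ in \eqref{eq:strata} shows that
$(\fb\otimes_RC)_d$ embeds in $M$ for every $\fb\in\cL$. Call its image $M_\fb$.
The group acts on $M$, and $gM_\fb=M_{g\fb}$. For any $\fb,\fc\in\cL$, tensor
the exact sequence
\[
0\to\fb\cap\fc\to\fb\oplus\fc\to\fb+\fc\to0
\]
with $C$. Since $((\fb+\fc)\otimes_RC)_d$ embeds in $M$, we obtain
\begin{equation}\label{eq:meet}
M_\fb\cap M_\fc=M_{\fb\cap\fc}.
\end{equation}

Now consider the multiplication map $\mu\colon M\to C_d$. We have
$R_+\otimes_RC=R_+/R_+I$, so $\ker\mu=(I/R_+I)_d$. This space is spanned by
classes of invariants, and hence $G$ fixes it pointwise. For $\fa\in\cL$,
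\[
\Tor_1^R(R/\fa,C)_d=\ker\big((\fa\otimes_RC)_d\to C_d\big)=M_\fa\cap\ker\mu .
\]
An element of this space is fixed by $G$, so it lies in every $M_{g\fa}$. There
are finitely many ideals $g\fa$. If $\fa$ is movable, \eqref{eq:meet} shows that
the element lies in $M_0=0$. This proves \eqref{eq:claim}.

It follows that \eqref{eq:strata} holds in all degrees. With $\fb=0$ and
$\fc=R_+$ it gives
\[
\Tor_1^R(k,I)=\Tor_2^R(k,C)=\Tor_1^R(R_+,C)=0 ,
\]
so $I$ is a free left module. As $I=R^G_++R_+I$, there is a graded subspace
$Z\subseteq R^G_+$ complementary to $R_+I$ in $I$. Multiplication
$R\otimes Z\to I$ is then an isomorphism of $G$-modules.

The rest follows the argument of Lane and Kharchenko. Taking invariants gives
$R^G\otimes Z\simeq R^G_+$, and therefore $R^G=T(Z)$. Iterating
$R=H\oplus(R\otimes Z)$ gives $R=H\otimes T(Z)$.
\end{proof}

As a first application we settle the case of quadratic monomial relations.

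\begin{corollary}
Let $R$ be the quotient of a free algebra on a finite alphabet by a set of words
of length two. Let $G$ permute the letters and preserve this set. Then $R$ has a
Chevalley decomposition if and only if for all letters $x,y$ there is a
$g\in G$ with $x\cdot g(y)\ne0$.
\end{corollary}

\begin{proof}
Let $\cL$ consist of all sums of the right ideals $xR$. We have
$xR\simeq R/\fa_x$, where $\fa_x=\bigoplus_{xy=0}yR$. The stated condition says
that every $\fa_x$ is movable, so it is sufficient. If it fails for $x$ and $y$,
then $xf=0$, where $f$ is the sum of the orbit of $y$. This cannot happen in a
free module over a free algebra.
\end{proof}

\section{Chevalley's theorem for graph products}\label{sec:main}

Put $L(x)=N(x)\cup\{x\}$ if $x$ is general, and $L(x)=N(x)$ if $x$ is linear.
Our hypothesis is the following.
\begin{equation}\tag{$*$}
\hbox{For each vertex $x$ and clique $\tau$, some $g\in G$ has
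$g\tau\cap L(x)=\emptyset$.}
\end{equation}

\begin{theorem}\label{th:main}
Let $k$ be any field, and let a group $G$ permute the factors of a graph product
$R$. Assume $(*)$, which holds in particular if every vertex is sent to distance
at least four by some element of $G$.

Then $R$ has a Chevalley decomposition
\[
R^G=T(Z),\qquad R\simeq H\otimes R^G ,
\]
and $R$ is also a free left $R^G$-module. If $G$ is finite of order invertible
in $k$, then $H$ can be chosen $G$-stable, so that the isomorphism is one of
$G$-modules.
\end{theorem}

\begin{proof}
If a clique $\tau$ meets both $L(x)$ and $L(gx)$, the distance from $x$ to $gx$
is at most three. So when this distance is at least four, one of $\tau$ and
$g^{-1}\tau$ misses $L(x)$. This proves the assertion about $(*)$.

We work first in $\gr R$. Let $\cU$ be a set of cliques closed under passing to
larger cliques. Let $\fb(\cU)$ be the span of the reduced monomials $w$ with
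$\ini(w)\in\cU$. It is a right ideal, because $\ini(w)\subseteq\ini(ww')$. These
ideals form a finite family $\cL$ that contains $0$ and $(\gr R)_+$ and is
closed under sums, intersections and $G$.

For a set $D$ of vertices, let $\fa(D)\in\cL$ be the span of the reduced
monomials with $\ini(w)\cap D\ne\emptyset$. The intersection of its translates
is spanned by those $w$ for which $\ini(w)$ meets every $gD$. By $(*)$, the
ideal $\fa(D)$ is therefore movable whenever $D$ is contained in some $L(x)$.

A covering pair in $\cL$ is obtained by deleting one minimal clique $\tau$ from
some $\cU$. The quotient has as a basis the reduced monomials with
$\ini(w)=\tau$. Put
\[
D_\tau=\lk(\tau)\cup\{x\in\tau: x\hbox{ is general}\}.
\]
By Lemma \ref{lem:heap}, these monomials are uniquely the products $uw'$, where
$u$ is a $\tau$-block, $w'$ is reduced, and $\ini(w')\cap D_\tau=\emptyset$. The
quotient is thus a direct sum of copies of $\gr R/\fa(D_\tau)$, one for each
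$u$, generated in degree $|\tau|$. Since $D_\tau\subseteq L(x)$ for any
$x\in\tau$, Theorem \ref{th:movable} applies. It gives a Chevalley decomposition
$(Z,H)$ of $\gr R$ by graded subspaces. If $|G|$ is invertible, Maschke's
theorem lets us take $H$ to be $G$-stable.

The algebras $R$ and $\gr R$ are the same $G$-module, so they have the same
invariants. The maps $T(Z)\to R^G$ and $H\otimes R^G\to R$ formed with the
product of $R$ differ by terms of lower length from those formed with the
product of $\gr R$. By triangularity they are bijective too. Freeness on the
left follows by applying the result to the opposite algebra, which is the graph
product of the opposite factors.
\end{proof}

Take $k=\mathbb Q$ and $n$ isolated linear vertices with one letter each, and
let $H$ be the orthogonal complement of $I$. This recovers \eqref{eq:BRRZ} and
Wolf's theorem. A single linear vertex recovers the theorem of Lane and
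Kharchenko. Isolated general vertices give the following result.

\begin{corollary}\label{cor:power}
Let $A\ne k$ be any algebra and let $n\ge2$. Then $(A^{*n})^{\s_n}$ is a free
algebra, and multiplication gives $A^{*n}\simeq H\otimes(A^{*n})^{\s_n}$ for
some subspace $H$. One can choose $H$ to be $\s_n$-stable if and only if
$n!\ne0$ in $k$.
\end{corollary}

\begin{proof}
Only the necessity of $n!\neq0$ remains to be shown. Write $R=A^{*n}$ and
$B=R^{\s_n}$, and suppose that $H$ is stable. Then $H^{\s_n}\otimes B\simeq B$.
Since $B$ is a free algebra, this forces $H^{\s_n}=k$. The coefficient of $1$ in
the basis of reduced monomials is an invariant linear form, so $H=k\oplus H'$
with $H'$ stable. Hence there is an equivariant projection $\pi\colon R\to B$.

Let $w$ be the product of one letter from each of the $n$ factors. Its $n!$
translates are linearly independent, so their sum $f$ is a nonzero invariant.
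But $f=\pi(f)=n!\,\pi(w)$.
\end{proof}

The characters in Corollary \ref{cor:power} are easily found. Let $k$ have
characteristic zero, let $A$ be connected graded with Hilbert series $1+a$, and
take $Y_x=(A_x)_+$. The spaces $Z$ and $H$ can be chosen homogeneous for this
grading as well. A permutation $\sigma$ with $f(\sigma)$ fixed points has graded
trace
\[
1+\sum_{m\ge1}f(\sigma)(f(\sigma)-1)^{m-1}a^m=\frac{1+a}{1-(f(\sigma)-1)a}
\]
on $A^{*n}$. Set
$\beta_n=\frac1{n!}\sum_{\sigma}\big(1-(f(\sigma)-1)a\big)^{-1}$. Then the
Hilbert series of $Z$ and the graded trace of $\sigma$ on $H$ are, respectively,
\[
1-\frac1{(1+a)\beta_n}\qquad\hbox{and}\qquad
\frac1{\big(1-(f(\sigma)-1)a\big)\beta_n}.
\]
Putting $a=q/(1-q)$ returns the series of \cite{BRRZ} and \cite{BRZ}. The table
lists the coefficient of $a^m$ in the Hilbert series of $Z$. Its first row is
the case treated by Cuntz and Quillen.
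\[
\begin{array}{c|ccccccc}
n\backslash m&1&2&3&4&5&6&7\\ \hline
2&1&0&0&0&0&0&0\\
3&1&0&1&1&2&3&5\\
4&1&0&1&2&6&17&49\\
5&1&0&1&2&7&25&95
\end{array}
\]

\section{Remarks on the sharpness of the hypothesis}\label{sec:sharp}

In this section every vertex is linear and carries one letter. So
$R=k\langle\Gamma\rangle$ is the algebra of polynomials in partially commuting
variables, and $G$ permutes the variables. By Cartier and Foata \cite{CF}, the
Hilbert series of $R$ is the inverse of $1+\sum_\tau(-q)^{|\tau|}$, where the
sum is over the cliques.

\begin{exem}\label{ex:hexagon}
Let $\Gamma$ be a hexagon and let $G$ be generated by the half turn, which moves
each vertex to distance three. No clique is stable, so the only fixed monomial
is $1$. Counting orbits, we find that $R^G$ has Hilbert series
\[
\frac12\Big(1+\frac1{1-6q+6q^2}\Big)=\frac{1-3q+3q^2}{1-6q+6q^2}.
\]
If $R$ were a free $R^G$-module, a homogeneous basis would be counted by
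\begin{equation}\label{eq:negative}
\frac1{1-3q+3q^2}=1+3q+6q^2+9q^3+9q^4-27q^6-\cdots .
\end{equation}
If $R^G$ were a free algebra, its generators would be counted by the same series
minus $1$. Both are impossible, so four cannot be replaced by three in either
conclusion of Theorem \ref{th:main}.
\end{exem}

\begin{theorem}
Let $G=\{1,\sigma\}$, where $\sigma$ is an involution of $\Gamma$. Over any
field, the following are equivalent.
\begin{enumerate}
\item The algebra $k\langle\Gamma\rangle$ has a Chevalley decomposition.
\item The algebra $k\langle\Gamma\rangle^G$ is free.
\item Every vertex $x$ that is not isolated is at distance at least four from
$\sigma x$.
\item Condition $(*)$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
An isolated vertex has $L(x)=\emptyset$. So Theorem \ref{th:main} and the first
paragraph of its proof give
$(3)\Rightarrow(4)\Rightarrow(1)\Rightarrow(2)$.

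Assume (2). If $\Gamma'$ is a stable induced subgraph, setting the other
variables to zero makes $k\langle\Gamma'\rangle^G$ a graded retract of
$k\langle\Gamma\rangle^G$. Its $\Tor_2(k,k)$ then vanishes, so it is also free.
Among the vertices that are not isolated, choose $x$ with the least distance
$\delta$ to $\sigma x$, and suppose that $\delta\le3$.

If $\delta=0$ or $\delta=2$, let $y$ be a common neighbour of $x$ and
$\sigma x$. The orbit sums of $x$ and $y$ are linearly independent invariants of
degree one, and they commute. This is impossible in a free algebra. If
$\delta=1$, the edge $\{x,\sigma x\}$ is stable. Its invariants form a
commutative polynomial ring in two variables, which is not a free algebra.

If $\delta=3$, a shortest path $x,y,z,\sigma x$ and its image form a closed walk
of length six. By the choice of $x$, opposite vertices of this walk are at
distance three. The walk is therefore an induced hexagon, and Example
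\ref{ex:hexagon} gives a contradiction.
\end{proof}

For larger groups, $(*)$ can hold even when all distances are small.

\begin{exem}
Let $G$ be the group of rotations of an $n$-cycle. For $n\ge5$ every edge can be
rotated off $N(x)\cup\{x\}$. So Theorem \ref{th:main} applies, even with copies
of an arbitrary algebra at the vertices. This range is exact. For $n=3$ the
invariants are commutative of Krull dimension three. For $n=4$ they have Hilbert
series $(1-3q+3q^2)/(1-2q)^2$. Free generators would then be counted by
$(q-q^2)/(1-3q+3q^2)$, which has a negative coefficient by \eqref{eq:negative}.
\end{exem}

These results suggest that $(*)$ might be necessary for every finite group. It
is not.

\begin{exem}
To the hexagon on $\mathbb Z/6$ add vertices $a_0,a_1,a_2$, and join $a_i$ to
$i$ and $i+3$. Let $G$ be generated by the rotation of order three. The
translates of the clique $\{a_0,3\}$ are $\{a_0,3\}$, $\{a_2,5\}$ and
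$\{a_1,1\}$. They all meet $N(0)=\{a_0,1,5\}$, so $(*)$ fails.

Nevertheless there is a Chevalley decomposition. Define $\cL$ as in the proof of
Theorem \ref{th:main}, but use only the part of $\ini(w)$ that lies in the
hexagon, and then adjoin $R_+$. By Lemma \ref{lem:heap}, the quotients of
covering pairs are sums of modules $R/\fa(D)$. At the top we have $D=\{i,i+3\}$,
and elsewhere $D\subseteq\{i-1,i+1\}$. A clique contains at most one vertex of
each parity in the hexagon. So one of its three rotations misses $D$ in either
case, and Theorem \ref{th:movable} applies.
\end{exem}

\section{Free products with stable factors}\label{sec:stable}

For a graph without edges, $(*)$ says that $G$ fixes no general vertex. We now
determine what happens when it does fix some. In this section algebras are
connected graded, $G$ is a finite group of order invertible in $k$, and all
actions preserve degrees. We write $A\#G$ for the skew group algebra, and
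$e=|G|^{-1}\sum_g g$.

\begin{defn}
The algebra $A$ is {\sl admissible} if it is free as a left and as a right
$A^G$-module, and the canonical map
\[
\gamma\colon A\otimes_{A^G}A\longrightarrow A\#G,\qquad a\otimes b\mapsto aeb,
\]
is injective.
\end{defn}

\begin{theorem}\label{th:stable}
Let $R=A_1*\cdots*A_r$, where $r\ge2$ and each $A_i\neq k$. Suppose that $G$
permutes the $A_i$, and that $A_1,\dots,A_s$ are the $G$-stable ones. Then $R$
is free as a left and as a right $R^G$-module if and only if $A_1,\dots,A_s$ are
admissible. In that case, for some space $Z$,
\[
R^G\simeq A_1^G*\cdots*A_s^G*T(Z).
\]
\end{theorem}

The proof rests on two lemmas. The first uses a theorem of Bergman and Isaacs
\cite{BI}: if $G$ acts on a ring without $|G|$-torsion, not necessarily unital,
and fixes only $0$, then the ring is nilpotent.

\begin{lemma}\label{lem:semiprime}
Let $A$ be a domain, or a free product of two algebras different from $k$. If
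$A$ is free over $A^G$ on both sides, then $A$ is admissible.
\end{lemma}

\begin{proof}
First, $A$ has no nonzero nilpotent left ideal. This is clear for a domain. In a
free product, let $w$ be a longest reduced monomial occurring in an element
$a\notin k$. There is a monomial $u$ of length one or two such that all powers
of $uw$ are reduced. Then $(uw)^m$ occurs in $(ua)^m$, so $ua$ is not nilpotent.

Let $A$ and $G$ act on $A\otimes_{A^G}A$ through the left factor. The kernel $N$
of $\gamma$ is stable under both. The invariants of this action form
$1\otimes A$, on which $\gamma$ is injective, so $N^G=0$. A basis of $A$ as a
left $A^G$-module identifies $A\otimes_{A^G}A$ with a direct sum of copies of
$A$. Each coordinate projection of $N$ is a $G$-stable left ideal, and by
Maschke's theorem it has no nonzero invariant. It is nilpotent by the
Bergman--Isaacs theorem, and hence zero.
\end{proof}

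The second lemma uses the normal form for a free product over a semisimple
algebra, as in \cite{B}.

\begin{lemma}\label{lem:product}
If $A_1$ and $A_2$ are admissible, then so is $R=A_1*A_2$, and
$R^G\simeq A_1^G*A_2^G*T(Z)$ for some $Z$.
\end{lemma}

\begin{proof}
We may assume that $A_i\ne k$. Put $S=R\#G$ and $S_i=A_i\#G$. Then $S_+$ is the
direct sum of the spaces
\begin{equation}\label{eq:alternating}
(S_{i_1})_+\otimes_{kG}\cdots\otimes_{kG}(S_{i_m})_+,\qquad
m\ge1,\quad i_j\ne i_{j+1}.
\end{equation}
Write $A_i=H_i\otimes A_i^G=A_i^G\otimes H_i'$ with $H_i,H_i'$ graded and
$G$-stable. Define $kG$-bimodules
\[
P_i=(H_i)_+e,\qquad E_i=(A_i^G)_+e,\qquad Q_i=e(H'_i)_+ .
\]
Since $\gamma$ is injective, $S_ieS_i\simeq H_i\otimes A_i^G\otimes H_i'$. Let
$N_i$ be a graded $kG$-bimodule complement of $(S_ieS_i)_+$ in $(S_i)_+$.
Writing tensor products over $kG$ by juxtaposition, we have
\[
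(S_i)_+=N_i\oplus P_i\oplus E_i\oplus Q_i\oplus P_iE_i\oplus E_iQ_i
\oplus P_iQ_i\oplus P_iE_iQ_i .
\]
Substitute this into \eqref{eq:alternating}. Then $S_+$ becomes the direct sum
of all nonempty strings in the symbols $N_i,P_i,E_i,Q_i$ in which two neighbours
with the same index form one of the pairs $PE$, $EQ$, $PQ$.

On the left, $e$ acts as $1$ on $E_i,Q_i$ and as $0$ on $N_i,P_i$. On the right,
it acts as $1$ on $P_i,E_i$ and as $0$ on $N_i,Q_i$. A string vanishes unless
these values agree at each junction. So two kinds of junction remain:
\begin{itemize}
\item $P$ or $E$ followed by $E$ or $Q$, with any indices, except $E_iE_i$;
\item $N$ or $Q$ followed by $N$ or $P$, with different indices.
\end{itemize}
Let $Z$ be the sum of the strings $QN\cdots NP$, and let $H_+$ be the sum of the
strings $N\cdots NP$. In both cases the indices alternate, and the number of
symbols $N$ may be zero.

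The space $S_+e$ is the sum of the strings that end in $P$ or $E$. Cut such a
string at all junctions of the first kind. We obtain an optional initial piece
from $H_+$, followed by pieces from $E_1$, $E_2$ and $Z$. The only restriction
is that $E_iE_i$ does not occur. The initial piece is absent exactly for the
strings in $eSe$. Hence
\[
eSe\simeq A_1^G*A_2^G*T(Z),\qquad Se\simeq(ke\oplus H_+)\otimes eSe .
\]
Now $eSe\simeq R^G$ as algebras, and $Se\simeq R$ as right $R^G$-modules.
Freeness on the left is symmetric, and Lemma \ref{lem:semiprime} finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stable}]
Let $D=A_{s+1}*\cdots*A_r$. It equals $k$ or has at least two factors. By
Theorem \ref{th:main} and Lemma \ref{lem:semiprime}, $D$ is admissible and $D^G$
is free. If $A_1,\dots,A_s$ are admissible, repeated use of Lemma
\ref{lem:product} gives both conclusions.

Conversely, let $R$ be free on both sides. It is admissible by Lemma
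\ref{lem:semiprime}. A stable factor $A$ is an equivariant graded retract of
$R$. So $\Tor_1^{A^G}(A,k)$ is a direct summand of $\Tor_1^{R^G}(R,k)=0$, and
likewise on the left. Moreover, $A\otimes_{A^G}A\to R\otimes_{R^G}R$ is a split
injection compatible with $\gamma$. Thus $A$ is admissible.
\end{proof}

\begin{exem}
Let $V$ and $V'$ be nonzero finite dimensional representations of $G$ in
characteristic zero. By Theorem \ref{th:stable} and the classical theorem of
Shephard, Todd and Chevalley, $k[V]*k[V']$ is free over its invariants on both
sides exactly when $G$ acts as a reflection group on each of $V$ and $V'$.

The condition on $\gamma$ cannot be omitted. Let $G$ have order two and act on
$A=k[t]/(t^2)$ by $t\mapsto-t$. Then $A$ is free over $A^G=k$, but
$\gamma(t\otimes t)=0$. So $A*A$ is not free over its invariants when $G$ acts
in this way on each factor. It is free when $G$ exchanges the factors.
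\end{exem}

In characteristic zero, the assumption that $G$ permutes the factors costs
nothing. Call an algebra {\sl indecomposable} if it is not a free product of two
graded subalgebras different from $k$. We use Mostow's theorem \cite{M}: a
linear algebraic group over a field $k$ of characteristic zero has a linearly
reductive subgroup into which every linearly reductive subgroup can be
conjugated by a $k$-point. The argument with commuting projections below is
adapted from the theory of the centre of a multilinear form \cite{H}.

\begin{prop}\label{prop:permute}
Let $k$ have characteristic zero, and let $R$ be finitely generated. For every
finite group $G$ of graded automorphisms there is a decomposition
\[
R=T(V_0)*A_1*\cdots*A_r
\]
in which $V_0$ is $G$-stable and the $A_i$ are indecomposable, not free, and
permuted by $G$.
\end{prop}

\begin{proof}
By induction on the number of generators, write $R=A_0*A_1*\cdots*A_r$ with
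$A_0$ free and the other factors indecomposable and not free. The degrees in the
separate factors define a $\mathbb Z^{r+1}$-grading, and hence an action of a
torus on $R$. The graded automorphisms of $R$ form a linear algebraic group. By
Mostow's theorem, after moving the decomposition by an automorphism, we may
assume that $G$ and the image of the torus lie in one linearly reductive
subgroup $\Lambda$.

Choose a graded $\Lambda$-stable complement $V$ of $R_+^2$ in $R_+$. Let $J$ be
the kernel of $T(V)\to R$, and choose a graded $\Lambda$-stable complement $W$
of $VJ+JV$ in $J$. The generators and the relations of a free product come from
its factors, so each multidegree of $V$ and of $W$ lies on a coordinate axis.
Therefore
\[
V=\bigoplus_{i\ge0}V_i,\qquad W=\bigoplus_{i\ge1}W_i,\qquad
W_i\subseteq T(V_i),\qquad A_i=T(V_i)/(W_i),
\]
where $W_0=0$. Each $w\in W$ is a sum of tensors $w^{(\ell)}\in V^{\otimes\ell}$
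with $\ell\ge2$.

The {\sl support} of $W$ is the smallest subspace $V'$ with $W\subseteq T(V')$.
It is spanned by the vectors obtained from the $w^{(\ell)}$ by applying linear
forms in all positions but one. For $i\ge1$ the support of $W_i$ is all of
$V_i$, since otherwise $A_i$ would be free or decomposable. So
$V'=\bigoplus_{i\ge1}V_i$, and this space is $G$-stable.

Fix $g\in G$. Let $p$ be one of the projections of $V'=\bigoplus V_i$, and let
$p'$ be one of the projections of $V'=\bigoplus gV_j$. The induced algebra
endomorphisms $P,P'$ of $T(V')$ preserve $W$. Write $p_s$ for $p$ applied in
position $s$ only. For $w\in W$ and $s\le\ell$ we have
$p_sw^{(\ell)}=(Pw)^{(\ell)}$, and similarly for $p'$. Hence, for all positions
$s$ and $t$,
\[
p_sp'_tw^{(\ell)}=(PP'w)^{(\ell)},\qquad p'_tp_sw^{(\ell)}=(P'Pw)^{(\ell)}.
\]
Taking $s\ne t$ shows that the right sides agree. Taking $s=t$ then shows that
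$pp'-p'p$ vanishes on the support $V'$.

It follows that $V_i=\bigoplus_j(V_i\cap gV_j)$, and that $W_i$ is the sum of
its intersections with the algebras $T(V_i\cap gV_j)$. As $A_i$ is
indecomposable, $V_i$ lies in a single $gV_j$. Both decompositions of $V'$ have
$r$ nonzero summands, so $g$ permutes $V_1,\dots,V_r$, and hence the $A_i$.
Finally, replace $V_0$ by a graded $G$-stable complement of $V'$ in $V$.
\end{proof}

\begin{corollary}
In Proposition \ref{prop:permute}, suppose that $R$ is not indecomposable. Then
$R$ is free over $R^G$ on both sides if and only if every $G$-stable factor
among $A_1,\dots,A_r$ is admissible.
\end{corollary}

\begin{proof}
The factor $T(V_0)$ is admissible by Theorem \ref{th:main} and Lemma
\ref{lem:semiprime}. This settles the case $r=0$. In all other cases there are
at least two factors different from $k$, and Theorem \ref{th:stable} applies.
\end{proof}

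\section{The invariants of the free group algebra}\label{sec:freegroup}

We return to an arbitrary field and allow the variables to be inverted. The
automorphisms in the next theorem need not permute a basis of the free group and
its inverses.

\begin{theorem}
Let $F$ be a free group of finite rank, let $G$ be a finite group of
automorphisms of $F$, and let $R=k[F]$. Then $R^G\simeq k[F^G]*T(Z)$ for some
$Z$, and $R$ is free as a left and as a right $R^G$-module. In particular, $R^G$
is a free algebra if $G$ fixes only the identity of $F$.
\end{theorem}

\begin{proof}
By the realization theorem \cite{Cu}, $G$ acts on a finite connected graph, with
loops and multiple edges allowed, and fixes a vertex $v$, in such a way that $F$
is equivariantly isomorphic to the fundamental group at $v$. Consider the
subgraph of fixed vertices and fixed oriented edges, and collapse a maximal tree
of its component containing $v$. Every fixed oriented edge leaving $v$ is now a
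loop. Call these the {\sl fixed loops}.

Identify $F$ with the set of closed paths at $v$ without backtracking. Then
$F^G$ consists of the paths made of fixed loops. Let $K$ be their span. Let $D$
be the $G$-module $R$, graded by length, in which the product of two paths is
their concatenation if it does not backtrack, and zero otherwise. Let $D'$ be
the subalgebra of $D$ spanned by $1$ and the paths whose last edge is not a
fixed loop. Then $D=D'\otimes K$.

For each oriented edge $a$ that leaves $v$ and is not fixed, let $D'_a$ be the
span of the paths in $D'$ that begin with $a$. Let $D'_{\rm fix}$ be the span of
those that begin with a fixed loop. These are right ideals of $D'$ with direct
sum $D'_+$, and each $D'_a$ is movable.

A nontrivial path in $D'$ has a unique prefix $\kappa p$, where $\kappa$ is a
possibly empty path of fixed loops, and $p$ begins with an edge that is not
fixed and ends at its first return to $v$. The reverse $b$ of the last edge of
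$p$ is not fixed, and $\kappa pD'\simeq D'/D'_b$. Each of our right ideals is a
direct sum of such modules. So Theorem \ref{th:movable} applies to the family of
their sums. It shows that $B=(D')^G$ is free and that $D'=H\otimes B$ with $H$
graded. Since $G$ acts trivially on $K$,
\[
D^G=B\otimes K\qquad\hbox{and}\qquad D=H\otimes D^G .
\]

Let $B^\circ=(\bigoplus_aD'_a)^G$, which is a right ideal of $B$. Then
$B_+=K\otimes B^\circ$ and $B_+^2=K\otimes B^\circ B_+$. If $Z$ is a graded
complement of $B^\circ B_+$ in $B^\circ$, then $K\otimes Z$ generates $B$
freely. Therefore multiplication in $D$ gives
\[
D^G=\bigoplus_{m\ge0}(K\otimes Z)^{\otimes m}\otimes K .
\]

The products of $R$ and $D$ differ by terms of lower length. By triangularity,
the last decomposition and the decomposition $R=H\otimes R^G$ also hold for the
product of $R$. For that product $K=k[F^G]$, so the direct sum above is the
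normal form of $k[F^G]*T(Z)$. Freeness on the left follows by applying the
equivariant antiautomorphism $f\mapsto f^{-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} F.~Bergeron and A.~Lauve, {\it Invariant and coinvariant spaces for
the algebra of symmetric polynomials in non-commuting variables},
arXiv:0910.3024.

\bibitem{BRRZ} N.~Bergeron, C.~Reutenauer, M.~Rosas and M.~Zabrocki, {\it
Invariants and coinvariants of the symmetric group in noncommuting variables},
Canad. J. Math. {\bf 60} (2008), 266--296.

\bibitem{B} G.~M.~Bergman, {\it Modules over coproducts of rings}, Trans. Amer.
Math. Soc. {\bf 200} (1974), 1--32.

\bibitem{BI} G.~M.~Bergman and I.~M.~Isaacs, {\it Rings with fixed-point-free
group actions}, Proc. London Math. Soc. (3) {\bf 27} (1973), 69--87.

\bibitem{BRZ} E.~Briand, M.~Rosas and M.~Zabrocki, {\it On the $\s_n$-module
structure of the noncommutative harmonics}, arXiv:0704.1101.

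\bibitem{CF} P.~Cartier and D.~Foata, {\it Probl\`emes combinatoires de
commutation et r\'earrangements}, Lecture Notes in Math. {\bf 85}, Springer,
1969.

\bibitem{C} C.~Chevalley, {\it Invariants of finite groups generated by
reflections}, Amer. J. Math. {\bf 77} (1955), 778--782.

\bibitem{CM} C.~Cibils and E.~N.~Marcos, {\it Invariants of a free linear
category and representation type}, J. Pure Appl. Algebra {\bf 220} (2016).

\bibitem{Co} P.~M.~Cohn, {\it Free rings and their relations}, 2nd ed., Academic
Press, 1985.

\bibitem{CTV} A.~Conca, N.~V.~Trung and G.~Valla, {\it Koszul property for
points in projective spaces}, Math. Scand. {\bf 89} (2001), 201--216.

\bibitem{Cu} M.~Culler, {\it Finite groups of outer automorphisms of a free
group}, Contemp. Math. {\bf 33} (1984), 197--207.

\bibitem{CQ} J.~Cuntz and D.~Quillen, {\it Algebra extensions and
nonsingularity}, J. Amer. Math. Soc. {\bf 8} (1995), 251--289.

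\bibitem{D} V.~Drensky, {\it Commutative and noncommutative invariant theory},
arXiv:2302.10052.

\bibitem{F} L.~Foissy, {\it L'alg\`ebre des invariants d'un groupe de Coxeter
agissant sur un multiple de sa repr\'esentation standard}, arXiv:0711.4494.

\bibitem{H} D.~K.~Harrison, {\it A Grothendieck ring of higher degree forms},
J. Algebra {\bf 35} (1975), 123--138.

\bibitem{Kh} V.~K.~Kharchenko, {\it Algebras of invariants of free algebras},
Algebra i Logika {\bf 17} (1978), 478--487.

\bibitem{La} D.~R.~Lane, {\it Free algebras of rank two and their
automorphisms}, Ph.D. thesis, University of London, 1976.

\bibitem{M} G.~D.~Mostow, {\it Fully reducible subgroups of algebraic groups},
Amer. J. Math. {\bf 78} (1956), 200--221.

\bibitem{P} D.~Piontkovski, {\it Noncommutative Koszul filtrations},
arXiv:math/0301233.

\bibitem{PP} A.~Polishchuk and L.~Positselski, {\it Quadratic algebras}, Univ.
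Lecture Ser. {\bf 37}, Amer. Math. Soc., 2005.

\bibitem{V} G.~X.~Viennot, {\it Heaps of pieces, I}, Lecture Notes in Math.
{\bf 1234}, Springer, 1986, 321--350.

\bibitem{W} M.~C.~Wolf, {\it Symmetric functions of non-commutative elements},
Duke Math. J. {\bf 2} (1936), 626--637.

\end{thebibliography}

\end{document}
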